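# Who Pays and Who Is Audited: Random Verification of a Risk-Averse Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal insures a risk-averse agent whose income is private but can be audited at a cost. Audits may be random, and verified honesty may be rewarded. Do richer agents optimally pay more, face fewer audits, and consume more? The question goes back to Mookherjee and Png (1989). We show that payments increase and audit probabilities decrease in every efficient mechanism if the income distribution is atomless or absolute risk aversion is nonincreasing. With neither condition, both properties can fail. Consumption behaves differently: when audits are cheap, the richer of two agents below the top consumes less and is worse off.

## 1 Introduction

Insurers, tax authorities and lenders act on reports that they check only some of the time. How should payments and checks depend on the report? A natural guess is that those who report more should pay more and be checked less. We test this guess in the standard model of costly state verification. A risk-neutral principal contracts with a risk-averse agent who privately observes their income. The principal can commit to random audits and can reward a report that turns out to be true.

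The agent may be a policyholder who has suffered a loss, a taxpayer, or an undiversified entrepreneur. Townsend (1979) solved the model with deterministic audits and showed that random audits can do better. Border and Sobel (1987) confirmed the guess for a risk-neutral agent. Mookherjee and Png (1989) showed that a risk-averse agent should be audited at random and rewarded for honesty, and asked whether payments, audit probabilities and consumption are monotone in income. The later answers that we know of rule out rewards or fix a parametric utility function (Section 6). We answer all three parts of the question for the model without hidden effort.

Rewards are what makes the problem hard. A reward raises the payoff from honesty without raising the payoff from lying, but it also exposes the agent to the risk of not being audited. Moreover, a liar risks everything, so the tempting lies are large ones. Local incentive constraints say little, and utility need not increase with income.

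We use the *incentive programming* approach that Kattwinkel and Preusser (2025) developed for risk-neutral parties. It records each type's best deviation payoff in a single function, holds this function fixed, and re-optimizes one type at a time. We call the resulting mechanisms *tight*. The argument has three steps.

First, we show that every tight mechanism has increasing payments and decreasing audit probabilities (Theorem 1). The new tool is an exchange argument. If two types were ordered the wrong way, they could swap their payments and audit probabilities, and the rewards could be reset at a strict gain.

Second, we ask when efficient mechanisms are tight. A mechanism that maximizes a weighted sum of the two parties' payoffs always is. So is every efficient mechanism if the income distribution is atomless or absolute risk aversion is nonincreasing (Theorem 2). In the latter case, random payments cannot help either (Theorem 3). With neither condition, a poorer agent may pay more and be audited less (Theorem 4).

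Third, we solve the type-wise problems as the audit cost vanishes. This gives an explicit limiting audit rule, and shows that below the top income the ranking of consumption reverses the ranking of income (Theorem 5).

Section 2 presents the model. Sections 3 and 4 treat tight and optimal mechanisms. Sections 5 and 6 discuss the assumptions and the literature. The appendix contains the proofs.

## 2 Model

### 2.1 Set-up

The agent's income, or *type*, has distribution $F$. Its support $X\subset\mathbb R_+$ is compact, with minimum $\underline x$ and maximum $\bar x>\underline x$. An audit reveals the type and costs the principal $k>0$.

The agent's utility of consumption $u:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing, strictly concave, and differentiable on $(0,\infty)$. We assume $u(0)=0$ and $u'(c)\to0$ as $c\to\infty$. We write $\varphi=u^{-1}$ and set $u(c)=0$ for $c<0$. "Increasing" and "decreasing" are meant weakly.

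**Definition 1.** A *mechanism* $m$ assigns to each $y\in X$ a *contract* $(t(y),q(y),c(y))$ with $t(y)\le y$, $q(y)\in[0,1]$ and $c(y)\ge0$. It runs as follows.

1. The agent reports some $y\in X$.
2. With probability $q(y)$ there is no audit, and the agent pays $t(y)$, which may be negative. An agent who cannot pay consumes zero.
3. With probability $p(y)=1-q(y)$ there is an audit. The agent consumes $c(y)$ if the report is true and zero if it is false. The principal receives income minus consumption.

We call $(t,q)$ the *pair* of a contract. It is the only part that matters to a liar.

### 2.2 Incentives and profit

Let $z=y-t$ be type $y$'s consumption without an audit. A truthful type $y$ has utility $V$ and generates profit $\Pi$, where
$$V=q\,u(z)+p\,u(c),\qquad \Pi=y-qz-p(c+k).$$
Mechanisms are Borel, with $V$ and $\Pi$ integrable. A mechanism is *incentive compatible* (IC) if
$$V(x)\ge q(y)\,u(x-t(y))\qquad\text{for all }x,y\in X .$$
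It is *downward IC* if this holds whenever $y<x$.

An IC mechanism is *efficient* if no IC mechanism has both strictly higher $E\Pi$ and strictly higher $EV$. This covers maximizing profit subject to an ex-ante participation constraint, and maximizing welfare subject to a revenue requirement. For $w\ge0$, an IC mechanism is *$w$-optimal* if it maximizes $E[\Pi+wV]$ among IC mechanisms.

Given $w$, let $c^*$ be the unique minimizer of $g(c)=c-wu(c)$ on $[0,\infty)$. This is what every type would consume if income were public. With $D=g-g(c^*)\ge0$, we have
$$\Pi+wV=y-g(c^*)-L,\qquad L=qD(z)+p\,(D(c)+k).$$
We call $L$ the *deadweight cost* of the contract. Two normalizations fix instruments that are never used: if $q=0$ we set $t=y-c$, and if $q=1$ we set $c=\max\{z,c^*\}$.

### 2.3 Assumptions

Some results use one of the following assumptions, and say so.

**Assumption 1.** $F$ is atomless.

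**Assumption 2.** Absolute risk aversion is nonincreasing: for every $\delta>0$, the ratio $u'(c+\delta)/u'(c)$ is increasing in $c$.

## 3 Tight mechanisms

A *menu* is a nonempty set $M\subseteq\mathbb R\times[0,1]$ of pairs. The best payoff that a liar with income $x$ can obtain from $M$ is
$$R_M(x)=\sup_{(s,\rho)\in M}\rho\,u(x-s).$$
We call $R_M$ a *rent function* if $R_M(\bar x)<\sup u$. The pairs of an IC mechanism $m$ generate a rent function $R_m$, and $R_m\le V$ on $X$.

For continuous $R:X\to[0,\sup u)$, let
$$K(R)=\{(t,q): q\,u(x-t)\le R(x)\text{ for all }x\in X\}.$$
Let $T_w(y,R)$ be the set of contracts for type $y$ that solve
$$\max\ \Pi+wV\quad\text{subject to}\quad (t,q)\in K(R),\quad V\ge R(y).\tag{1}$$
The first constraint caps what any type can get by claiming to be $y$. The second gives type $y$ at least the cap. Hence solving (1) separately for each type yields an IC mechanism. If $R=R_m$, the new mechanism has weakly higher $\Pi+wV$ than $m$ at every type.

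**Definition 2.** A mechanism is *$w$-tight* if there is a rent function $R$ such that its contract at $y$ lies in $T_w(y,R)$ for every $y\in X$.

Kattwinkel and Preusser define tightness by a dominance relation and derive the analogous property. We take the property as the definition.

### 3.1 The structure of tight mechanisms

**Theorem 1.** *Let $m$ be $w$-tight with rent function $R$.*

1. *The payment $t$ is increasing.*
2. *The audit probability $p$ is decreasing. All types that are never audited make the same payment.*
3. *Audited consumption satisfies $c\ge\max\{z,c^*\}$, and $c(y)=c^*$ whenever $V(y)>R(y)$.*
4. *The profit $\Pi$ is increasing.*
5. *Overstating income would not pay even if it went undetected: $V(x)\ge u(x-t(y))$ for all $x<y$.*

The proof is in Appendix A.2. It uses neither Assumption 1 nor Assumption 2.

Some features of debt thus survive randomization. Types that are never audited are the richest and pay a common face value. Poorer types pay no more than this, and the poorer they are, the more often they are audited.

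### 3.2 Why do the poor not pay more? An exchange argument

**Ordering the pairs.** A pair with a higher payment tempts liars less, so it needs fewer audits. The pairs in a tight mechanism are therefore ordered. The question is which type receives which pair.

**Swapping them.** Suppose that a poorer type has the higher payment. Swap the two types' pairs. The total audit probability is unchanged. Unaudited consumption rises for the type who had little and falls for the type who had much. The principal can recover the resulting gain in insurance by cutting rewards.

**Preserving incentives.** Each type must still receive their rent. This is where it matters that $R$ is generated by a menu. The lies that remain relevant involve lower payments and more audits than the pair in question. Their payoff therefore grows more slowly with income than the payoff from that pair. This bound on the growth of $R$ lets us reset both rewards between their old levels.

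## 4 Optimal mechanisms

### 4.1 Efficient mechanisms are monotone

A mechanism is *essentially tight* if it agrees $F$-almost everywhere with a $w$-tight mechanism for some $w\ge0$.

**Theorem 2.**

1. *For every $w\ge0$, a $w$-optimal mechanism exists. Every $w$-optimal mechanism agrees almost everywhere with a $w$-tight one.*
2. *Under Assumption 1 or Assumption 2, every efficient mechanism is essentially tight.*

*In both cases, outside an $F$-null set, payments increase and audit probabilities decrease with income.*

The proof is in Appendix A.4. The issue in part 2 is whether a single price $w$ for the agent's utility guides the choice at every type. Under Assumption 1, such a price exists because each type is small. Under Assumption 2, the problem with only downward constraints is convex, and the exchange argument shows that the omitted constraints do not matter.

The latter argument gives more. In a *lottery mechanism*, the payment without an audit and the consumption after an audit may both be random. Payments never exceed the report, and incentive constraints hold in expectation.

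**Theorem 3.** *Under Assumption 2, for every efficient mechanism there is $w\ge0$ such that the mechanism maximizes $E[\Pi+wV]$ among all downward IC lottery mechanisms.*

### 4.2 The assumptions cannot both be dropped

**Theorem 4.** *There are a utility function, an audit cost, a distribution on three incomes $x_1<x_2<x_3$, and a number $v_0$ with the following property. The problem of maximizing $E\Pi$ subject to IC and $EV\ge v_0$ has a solution, and every solution has $t(x_1)>t(x_2)$ and $p(x_1)<p(x_2)$.*

The proof is in Appendix A.5. The cause is an indivisibility. Two different contracts are almost equally good for two nearly identical types. The participation constraint dictates how much probability should receive each contract, and only the reversed assignment matches these amounts.

### 4.3 Cheap audits favor the poor

**Theorem 5.** *Fix $w$ with $c^*>0$, and fix $\varepsilon>0$. For each $k$, let $m_k$ be $w$-optimal. There are $F$-null sets $N_k$ such that the following holds for types in $X\setminus N_k$.*

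1. *Uniformly over $y\le\bar x-\varepsilon$, as $k\to0$,*
$$p_k(y)\to1-\frac{u(c^*)}{u(c^*+\bar x-y)},\qquad \frac{w\,u'(z_k(y))-1}{k}\to\frac{u'(c^*+\bar x-y)}{u(c^*+\bar x-y)} .$$
2. *For all small $k$, we have $c_k(y)=c^*$ whenever $y\le\bar x-\varepsilon$. Moreover, if $y+\varepsilon\le y'\le\bar x-\varepsilon$, then type $y'$ has strictly lower unaudited consumption, expected consumption and expected utility than type $y$.*

The proof is in Appendix A.6. With cheap audits, insurance is almost complete, so only the richest types are tempted to lie. The principal raises each payment slightly above its full-information level to deter them with fewer audits. This works better at higher reports, where the liar keeps less and is more sensitive to the payment. Higher reports are therefore distorted more.

## 5 Discussion

**Redistributive weights.** The exchange argument also works if the weight $w(y)$ decreases with income. Then $c^*(y)$ is decreasing, so Step 1 of Proposition 1 is unchanged. The exchange never lowers the poorer type's utility, so evaluating it at the richer type's weight understates the gain.

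**Public randomization.** Suppose that the parties can draw a mechanism by lottery before income is realized. Attainable payoffs then form a convex set, and an efficient lottery draws $w$-optimal mechanisms for a single $w$. By Theorem 2, the failure in Theorem 4 disappears.

**What is not covered.** Mookherjee and Png also let hidden effort affect the distribution of income. We do not. With hidden effort, payments can be non-monotone even when income is public (Grossman and Hart, 1983). We also do not give a closed form for fixed $k$, and we do not prove uniqueness.

## 6 Related literature

Townsend (1979) and Gale and Hellwig (1985) study deterministic verification. Border and Sobel (1987) and Chander and Wilde (1998) prove monotonicity with random audits and a risk-neutral agent.

Our model is that of Mookherjee and Png (1989) without hidden effort and with an arbitrary distribution on a compact set. They show that honesty is rewarded and that reports with higher payments are audited less often. Our Lemma 3 is a version of these findings. It orders audit probabilities by payment, whereas Theorem 1 orders both by income. They also examine consumption, and we claim no priority for the mere possibility that it is non-monotone. Theorem 5 shows that a reversal is the rule when audits are cheap.

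The closest monotonicity result is due to Krasa and Villamil (1994). They obtain monotone transfers and monitoring probabilities for several risk-averse agents by measure-theoretic methods. In their model, as we understand it, a truthful agent's transfer does not depend on whether monitoring occurs. Rewards, which are optimal here, are thus excluded. Chander (2007) also excludes rewards and restricts risk aversion. Fagart and Picard (1999) allow rewards and characterize the optimum under constant absolute risk aversion and a bounded fine. In dynamic models, Ravikumar and Zhang (2012) use two incomes and constant absolute risk aversion, and Popov (2016) shows that verification is random and rewarded.

Fixing the best deviation payoff and re-optimizing type by type is the idea of Kattwinkel and Preusser (2025). Our rent function corresponds to income minus their loss function. Theirs is an envelope of affine functions, and their analysis uses risk neutrality throughout. We replace its concavity with the growth bound in Lemma 4. The exchange argument is in the spirit of Milgrom and Shannon (1994). The use of nonincreasing absolute risk aversion to convexify downward constraints is familiar from Thomas and Worrall (1990).

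## 7 Concluding remarks

Under either of two standard assumptions, risk aversion leaves the order of payments and audits intact, but it can reverse the order of consumption. The order of payments and audits follows from comparing two types at a fixed rent function, without knowing which incentive constraints bind. The same comparison may help in other problems where the tempting lies are not local.

## Appendix A. Proofs

### A.1 Preparations

**Lemma 1.** *A rent function $R$ is increasing, and $\varphi\circ R$ is 1-Lipschitz on $[\underline x,\bar x]$.*

*Proof.* Monotonicity is clear. Take $x<y$, $\delta=y-x$, and $(s,\rho)$ in the menu. If $x<s$, then $\rho u(y-s)\le u(\delta)$. Otherwise, let $e=\varphi(\rho u(x-s))\le x-s$. Concavity gives $\rho[u(y-s)-u(x-s)]\le u(e+\delta)-u(e)$, so $\rho u(y-s)\le u(e+\delta)$. In both cases, $\rho u(y-s)\le u(\varphi(R(x))+\delta)$. ∎

For compactness arguments, we describe a contract by $(q,\zeta,\gamma)=(q,qz,pc)$. Since $u(c)/c\to0$, the functions $q\,u(x-y+\zeta/q)$ and $p\,u(\gamma/p)$ extend continuously by zero to $q=0$ and $p=0$. Points with $q=0<\zeta$ or $p=0<\gamma$ burn money and are never optimal. In these coordinates, all payoffs are continuous. By concavity, $V\le u(\zeta+\gamma)$, and so
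$$\Pi+wV\le y-g(\zeta+\gamma),\qquad\text{where } g(e)\to\infty\text{ as }e\to\infty. \tag{2}$$

**Lemma 2.** *Let $R:X\to[0,\sup u)$ be continuous.*

1. *$T_w(\cdot,R)$ has a Borel selection, and each Borel selection is an IC mechanism.*
2. *If continuous functions $R_n\ge0$ converge uniformly to $R$, then for each $y$ the limit superior of the values of (1) at $R_n$ is at most its value at $R$.*
3. *If $m$ is $w$-optimal and $R_m\le R\le V$ on $X$, then its contract at $y$ lies in $T_w(y,R)$ for almost all $y$.*

*Proof.* The contract with $q=0$ and $c=\varphi(\max R)$ is feasible in (1). By (2), we may therefore bound $\zeta+\gamma$, uniformly in $y$ and in functions near $R$. The feasible sets are then compact, and their graph is closed in $(y,R)$. This proves part 2.

A continuous function on a closed subset of a product of compact metric spaces has a Borel selection of maximizers over the nonempty sections (Bertsekas and Shreve, 1978, Proposition 7.33). This gives a Borel selection. Any such selection has bounded payoffs and satisfies $V(x)\ge R(x)\ge q(y)u(x-t(y))$, which proves part 1.

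In part 3, the contracts of $m$ are feasible in (1). If they were suboptimal on a set of positive measure, a selection from part 1 would do strictly better than $m$. ∎

Call a set $K$ of pairs *comprehensive* if it contains all pairs with $q=0$, and if $(s,\rho)\in K$, $t\ge s$ and $0\le q\le\rho$ imply $(t,q)\in K$. Each $K(R)$ is comprehensive. A contract is *$(K,r)$-optimal* for $y$ if it maximizes $\Pi+wV$ subject to $(t,q)\in K$ and $V\ge r$.

**Lemma 3.** *Let $K$ be comprehensive, and let $(t,q,c)$ be $(K,r)$-optimal for $y$.*

1. *$z\le c$.*
2. *$c\ge c^*$, with equality if $V>r$.*
3. *If $(s,\rho)\in K$ and $\rho>q$, then $s\ge t$. If also $z=c$, then $s>t$.*

*Proof.* (1) For $q\in\{0,1\}$, this holds by normalization. If $0<q<1$ and $z>c$, replace both $z$ and $c$ by $\varphi(V)$. This raises $t$, preserves $V$, and strictly raises $\Pi$.

(2) Let $q<1$. Raising $c$ is always feasible, and lowering it slightly is feasible if $V>r$. The claim follows because $g$ strictly decreases below $c^*$ and strictly increases above it. Let $q=1$. If $V>r$ and $z>c^*$, raising $t$ slightly is an improvement. The normalization now gives the claim.

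(3) If $z=c$ and $s\le t$, raising $q$ to $\rho$ preserves $V$ and saves audit costs. If $z<c$ and $s<t$, then $0<q<1$, and $t$ can be lowered slightly within $K$. Lowering $c$ to preserve $V$ then strictly raises $\Pi$, by strict concavity. ∎

**Lemma 4.** *Let $R=R_M$. Let $(t,q)$ be such that $\rho\le q$ for all $(s,\rho)\in M$ with $s<t$. Let $t\le x\le y$ be real numbers.*

1. *Every $(s,\rho)\in M$ with $s<t$ satisfies $\rho\,u(y-s)\le R(x)+q\,[u(y-t)-u(x-t)]$.*
2. *Suppose that $c\ge x-t$ and that $(t,q,c)$ gives type $x$ utility $V\ge R(x)$. Then $(t,q,c+y-x)$ yields the same profit from type $y$, and gives that type utility at least $\max\{V,R(y)\}$.*

*Proof.* Part 1 follows from $\rho u(x-s)\le R(x)$, $\rho\le q$, and concavity. In part 2, the payments with and without an audit are unchanged, and hence so is profit. Type $y$'s utility is at least $u(y-t)$, which bounds the payoff from pairs with $s\ge t$. It is also at least $V+q[u(y-t)-u(x-t)]$, which by part 1 bounds the payoff from the other pairs. ∎

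### A.2 The exchange argument and Theorem 1

**Proposition 1.** *Let $K$ be comprehensive, $M\subseteq K$, $R=R_M$, and $x<y$. Let $(t',q',c_x)$ be $(K,R(x))$-optimal for $x$, and let $(t,q,c_y)$ be $(K,R(y))$-optimal for $y$. Then $t'\le t$ and $q'\le q$.*

*Proof.* By Lemma 3(3), both pairs satisfy the hypothesis of Lemma 4. The same lemma shows that $t'<t$ implies $q'\le q$, and that $t<t'$ implies $q\le q'$. Suppose that the claim fails. Then
$$t\le t',\qquad q\le q',\qquad (t,q)\ne(t',q').$$
Write $p=1-q$, $p'=1-q'$, $\delta=y-x$, and
$$z_1=x-t',\qquad z_2=x-t,\qquad z_3=y-t',\qquad z_4=y-t.$$
Thus $0\le z_1\le z_2<z_4$ and $z_1<z_3\le z_4\le c_y$. Let $V_x$ and $V_y$ be the two types' utilities. After swapping pairs, their utilities as functions of audited consumption are
$$A(c)=q\,u(z_2)+p\,u(c)\quad\text{for }x,\qquad B(c)=q'u(z_3)+p'u(c)\quad\text{for }y.$$

We record three inequalities:
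$$V_y\ge B(c_y),\qquad V_y>u(z_3),\qquad R(y)\le\max\{u(z_3),B(c_x)\}.\tag{3}$$
The first follows from $z_3\le z_4\le c_y$ and $q\le q'$. The second is clear if $t<t'$. If $t=t'$, then $q<q'$, so $p>0$ and Lemma 3(3) gives $c_y>z_4$. For the third, pairs in $M$ with $s\ge t'$ give $y$ at most $u(z_3)$. By Lemma 4(1), the others give at most $V_x+q'[u(z_3)-u(z_1)]=B(c_x)$.

**Step 1.** *We have $c_x\ge c_y$.*

Otherwise, $c_y>c_x\ge c^*$, so $V_y=R(y)$ by Lemma 3(2). Then (3) gives $u(z_3)<V_y\le B(c_x)$, which requires $p'>0$. But then $B(c_x)<B(c_y)\le V_y$, a contradiction.

It follows that $c_x\ge z_4>z_1$. Hence $q'>0$, by the normalization for $q'=0$.

**Step 2.** *Construction of the new contracts.*

Since $c_x\ge z_4$, we have $A(c_x)\ge V_x$ and $B(c_x)\ge u(z_3)$. By (3), also $B(c_x)\ge R(y)$. We may therefore define
$$\hat c_x=\min\{c\in[c_y,c_x]:A(c)\ge V_x\},\qquad \hat c_y=\min\{c\in[c_y,c_x]:B(c)\ge R(y)\}.$$
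The contract $(t,q,\hat c_x)$ is feasible for $x$, and $(t',q',\hat c_y)$ is feasible for $y$. The sum of the two utilities changes by $\Delta+\Gamma$, where
$$\Delta=q'[u(z_3)-u(z_1)]-q[u(z_4)-u(z_2)],$$
$$\Gamma=p\,[u(\hat c_x)-u(c_y)]+p'[u(\hat c_y)-u(c_x)].$$
Strict concavity gives $u(z_3)-u(z_1)\ge u(z_4)-u(z_2)>\delta u'(z_4)$, and the first inequality is strict if $t<t'$. Since $q'>0$ and the pairs differ,
$$\Delta>(q'-q)\,\delta\,u'(z_4)\ge0.\tag{4}$$

**Step 3.** *We have $\Gamma\le0$. If $c_y>c^*$, then $\Delta+\Gamma\le0$.*

The value $B(\hat c_y)$ equals $R(y)$ or $B(c_y)$, so it is at most $V_y$. If $A(\hat c_x)=V_x$, it follows that $\Delta+\Gamma\le0$, and both claims hold. Otherwise, $\hat c_x=c_y$ and $A(c_y)>V_x$. Then $\Gamma\le0$ by inspection, and it remains to show that $c_y=c^*$.

Suppose that $c_y>c^*$, so that $V_y=R(y)$. As in Step 1, (3) forces $q'<1$. Pairs in $M$ with $s\ge t'$ give type $y$ at most $u(z_3)$. Pairs with $t\le s<t'$ give at most $q'u(z_4)$, by Lemma 3(3). Both numbers are strictly below $V_y$. So $R(y)$ is the supremum over pairs with $s<t$, and Lemma 4(1) yields
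$$V_y\le R(x)+q[u(z_4)-u(z_2)].$$
This says $A(c_y)\le R(x)\le V_x$, a contradiction.

**Step 4.** *The sum of the two objectives strictly increases.*

Total audit costs are unchanged. Total expected consumption changes by $(q'-q)\delta$ in the unaudited states, and by
$$C=p(\hat c_x-c_y)+p'(\hat c_y-c_x)$$
in the audited states. Let $\eta=1/u'(c_y)$. Let $\sigma\ge\eta$ be the slope of the chord of $\varphi$ over $[u(c_y),u(c_x)]$, with $\sigma=\eta$ if $c_x=c_y$. The convex function $\varphi$ lies below this chord and meets it at both ends. Hence $C\le\sigma\Gamma\le\eta\Gamma$.

Since $z_4\le c_y$, inequality (4) gives $(q'-q)\delta<\eta\Delta$. The sum of the objectives therefore changes by
$$w(\Delta+\Gamma)-(q'-q)\delta-C>-(\eta-w)(\Delta+\Gamma).$$
If $c_y=c^*$, then $c^*\ge z_4>0$, so $\eta=w$. If $c_y>c^*$, then $\eta\ge w$ and $\Delta+\Gamma\le0$. In both cases, the right side is nonnegative. So one of the two original contracts was not optimal, a contradiction. ∎

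**Proof of Theorem 1.** Let $R=R_M$. Then $M\subseteq K(R)$, and Proposition 1 shows that $t$ and $q$ are increasing. If $x<y$ are both never audited, type $y$'s incentive constraint gives $t(y)\le t(x)$, so the payments agree. Part 3 is Lemma 3. Part 5 follows from $V(x)\ge u(x-t(x))\ge u(x-t(y))$.

For part 4, let $x<y$. Suppose first that $V(y)=R(y)$. By Lemma 4(2), some feasible contract for $y$ has profit $\Pi(x)$ and utility at least $V(y)$. Optimality gives $\Pi(y)\ge\Pi(x)$.

Suppose next that $V(y)>R(y)$, so that $c(y)=c^*\le c(x)$. Using $t(y)\ge y-c(y)$ and the monotonicity of $t$ and $q$,
$$\Pi(y)=q(y)t(y)+p(y)(y-c(y)-k)\ge q(x)t(y)+p(x)(y-c(y)-k)\ge\Pi(x).\qquad∎$$

### A.3 Downward constraints

We use the following form of the separating hyperplane theorem.

**(S)** Let $(\pi,v)$ belong to a convex set in $\mathbb R^2$. Suppose that no point of the set exceeds it in both coordinates, and that some point exceeds it in the second. Then there is $w\ge0$ such that $(\pi,v)$ maximizes $\pi'+wv'$ over the set.

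In our applications, the coordinates are $E\Pi$ and $EV$. The last hypothesis always holds, because the principal can audit every type and grant a large consumption level.

Let $\mathcal D$ be the set of points weakly below $(E\Pi,EV)$ for some downward IC mechanism.

**Lemma 5.** *Under Assumption 2, the set $\mathcal D$ contains the payoffs of every downward IC lottery mechanism, and it is convex.*

*Proof.* At each report $y$, replace the two consumption lotteries by type $y$'s certainty equivalents. This preserves $V$ and weakly raises $\Pi$. For $\delta>0$, the map $v\mapsto u(\varphi(v)+\delta)$ has derivative $u'(\varphi(v)+\delta)/u'(\varphi(v))$, so it is convex by Assumption 2. By Jensen's inequality, the replacement weakly lowers the payoff of type $y+\delta$ from reporting $y$. This proves the first claim. The second follows because a mixture of two downward IC mechanisms is a downward IC lottery mechanism. ∎

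**Proposition 2.** *Under Assumption 2, for every downward IC mechanism $m$ and every $\varepsilon>0$, there is an IC mechanism whose expected profit and expected utility are each at least those of $m$ minus $\varepsilon$.*

*Proof.* **Step 1.** *If $X$ is finite, there is an IC mechanism with $z\le c$ and increasing $t$ and $q$ that is weakly better than $m$ for both parties.*

Maximize $E\Pi$ over downward IC mechanisms whose expected utility is at least that of $m$. A maximizer exists by compactness in the coordinates $(q,\zeta,\gamma)$. By Lemma 5 and (S), it maximizes $E[\Pi+wV]$ among downward IC mechanisms for some $w\ge0$.

Take adjacent types $x<y$ in this maximizer. Let $M$ consist of the pairs of all types up to and including $x$. Let
$$K=\{(s,\rho):\rho\,u(x'-s)\le V(x')\text{ for all }x'\in X\text{ with }x'\ge y\}.$$
The set $K$ is comprehensive, and it contains $M$ and the pair of $y$. Also, $V(x)\ge R_M(x)$ and $V(y)\ge R_M(y)$.

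Downward IC is preserved if we give $x$ any contract with pair in $K$ and utility at least $R_M(x)$. The same is true for $y$ with $R_M(y)$. So the two contracts are $(K,R_M(x))$-optimal and $(K,R_M(y))$-optimal, respectively. Proposition 1 and Lemma 3 now show that $t$ and $q$ are increasing and that $z\le c$. The upward constraints follow as in Theorem 1(5).

**Step 2.** *General $X$.*

We may assume $\varepsilon<(\bar x-\underline x)/2$. Choose $N$ such that $\int_{\{V>N\}}V\,dF\le\varepsilon/2$. Partition $X$ into finitely many Borel cells of diameter at most $\varepsilon$, such that on each cell either $V>N$ throughout or $V$ varies by at most $\varepsilon/2$. In each cell $j$ of positive measure, pick a type $x_j$ whose profit is at least the cell average. Give $x_j$ the measure of its cell.

The restriction of $m$ to these types is downward IC. Its expected profit is at least that of $m$, and its expected utility is at least that of $m$ minus $\varepsilon$. Apply Step 1 to obtain contracts $(t_j,q_j,c_j)$ with payoffs $\Pi_j$ and $V_j$.

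Let $M=\{(t_j-\varepsilon,q_j)\}_j$. The contract $(t_j-\varepsilon,q_j,c_j)$ gives income $x_j-\varepsilon$ the utility $V_j\ge R_M(x_j-\varepsilon)$ and yields profit $\Pi_j-\varepsilon$. Each type $y$ in cell $j$ satisfies $y\ge x_j-\varepsilon$. Give this type the contract
$$(t_j-\varepsilon,\ q_j,\ c_j+y-x_j+\varepsilon).$$
The pairs in $M$ are ordered, so Lemma 4(2) applies. Type $y$ yields profit $\Pi_j-\varepsilon$ and has utility at least $\max\{V_j,R_M(y)\}$. On null cells, audit with certainty and provide utility $R_M(\bar x)$. The resulting mechanism is IC and has the required payoffs. ∎

### A.4 Proofs of Theorems 2 and 3

**Theorem 2(1).** Let $m$ be $w$-optimal. By Lemma 2(3), its contracts lie in $T_w(y,R_m)$ for almost all $y$. Changing it on a null set to a Borel selection from $T_w(\cdot,R_m)$ makes it $w$-tight.

For existence, take a maximizing sequence. Its values are bounded above, by (2). After re-optimizing, we may assume that its members are selections from $T_w(\cdot,R_n)$ for rent functions $R_n$. By Lemma 1, each type's expected consumption is at least $\varphi(R_n(\bar x))-(\bar x-\underline x)$. Hence (2) implies that $\varphi(R_n(\bar x))$ is bounded.

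By Lemma 1 and the Arzelà–Ascoli theorem, a subsequence of $R_n$ converges uniformly to a continuous $R<\sup u$. By Lemma 2(2) and Fatou's lemma, a Borel selection from $T_w(\cdot,R)$ attains the supremum.

**Theorem 2(2) under Assumption 1.** Let $m$ be efficient. Consider all mechanisms whose contracts satisfy the constraints of (1) for $R=R_m$. They are IC and include $m$.

Their payoffs $(E\Pi,EV)$ form a convex set. Indeed, two such mechanisms can be spliced along any Borel set of types, and the range of an atomless vector measure is convex (Lyapunov's theorem). By (S), $m$ maximizes $E[\Pi+wV]$ among them for some $w\ge0$. Comparing $m$ with a Borel selection from $T_w(\cdot,R_m)$ shows that $m$ solves (1) almost everywhere. So $m$ is essentially tight.

**Theorem 3, and Theorem 2(2) under Assumption 2.** Let $m$ be efficient. By Proposition 2, no point of $\mathcal D$ exceeds its payoffs in both coordinates. By Lemma 5 and (S), there is $w\ge0$ such that $m$ maximizes $E[\Pi+wV]$ among all downward IC lottery mechanisms. In particular, $m$ is $w$-optimal, and Theorem 2(1) applies. ∎

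### A.5 Proof of Theorem 4

**Step 1.** *A limit economy.*

Let $k=21$, $v_0=1.976$, and
$$u_0(c)=\min\{2c,\ (c+3)/2,\ 21/4\}\qquad(c\ge0).$$
There are three labeled types with incomes $1,1,8$ and probabilities $0.03,\ 0.07,\ 0.9$. We impose the incentive constraints between all labels.

Take $w=1$. Then $c^*=1$, $D(c)=1-c$ on $[0,1]$, and $D(c)\ge H(u_0(c))$ for all $c\ge0$, where $H(v)=\max\{1-v/2,\ v-2\}$. Moreover,
$$21-D(z)\le4\,u_0(7+z),\qquad\text{with equality only at }z=0\text{ and }z=1.$$
To see this, note that the two sides are $20+z$ and $20+2z$ on $[0,\frac12]$, and $20+z$ and $21$ on $[\frac12,1]$. For $z>1$, the left side is below $21$.

Let $v$ be the utility of type 3. Since $H$ is convex, $L_3\ge H(v)$. For $i=1,2$, type 3's incentive constraint is $q_iu_0(7+z_i)\le v$. Hence
$$L_i\ge21-q_i(21-D(z_i))\ge21-4v,$$
$$EL\ge0.9\,H(v)+0.1\,(21-4v)\ge1.3.$$
The last inequality is strict unless $v=2$. So $EL=1.3$ holds exactly when type 3 pays $7$ and is never audited, and each low type has $c=1$ and one of the pairs
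$$(t,q)=(1,\tfrac25)\quad\text{or}\quad(t,q)=(0,\tfrac8{21}).$$
These pairs give utilities $6/5$ and $2$. A low type gets at most $16/21$ by lying, so all four assignments are IC. Their expected utilities are $2$, $1.976$, $1.944$ and $1.92$.

Since $E\Pi$ equals a constant minus $EL+EV$, the problem with $EV\ge1.976$ has a unique solution. It gives $(1,\frac25)$ to type 1 and $(0,\frac8{21})$ to type 2.

**Step 2.** *Approximation.*

Let $u_n(c)=E[u_0(c\,e^{Z/n})]$, where $Z$ is standard normal. These functions satisfy the conditions of Section 2.1 and converge uniformly to $u_0$. Economy $n$ has utility $u_n$, incomes $1,\ 1+1/n,\ 8$, and the same probabilities, $k$ and $v_0$. For large $n$, solutions exist and are uniformly bounded in the coordinates $(q,\zeta,\gamma)$. Every limit point of solutions is feasible in the limit economy.

Conversely, lower $q_1$ and $q_2$ in the limit solution by a small $\varepsilon>0$. All incentive constraints between distinct types and the participation constraint then hold strictly. So the same values of $(q,z,c)$ are feasible in economy $n$ for large $n$, at a loss of profit that vanishes with $\varepsilon$ and $1/n$.

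Hence every limit point of solutions is the limit solution. It follows that $t(x_1)\to1$, $t(x_2)\to0$, $p(x_1)\to3/5$ and $p(x_2)\to13/21>3/5$. Any sufficiently large $n$ proves the theorem. ∎

### A.6 Proof of Theorem 5

By Theorem 2(1), we may assume that $m_k$ is $w$-tight, with rent function $R_k$. We drop the index $k$ from contracts and payoffs. Let $v^*=u(c^*)>0$ and $\psi=D\circ\varphi$. The function $\psi$ is convex and vanishes only at $v^*$. Jensen's inequality gives $L\ge\psi(V)$.

**Step 1.** *$V\to v^*$ uniformly on $X$.*

Auditing everyone and granting $c^*$ is IC, so $EL\le k$. Suppose that $R_k(\bar x)$ stayed above $v^*$ by a fixed margin along a subsequence. By Lemma 1, $V$ would do the same on a fixed neighborhood of $\bar x$. This neighborhood has positive measure, which contradicts $EL\to0$. Hence $\limsup R_k(\bar x)\le v^*$. Theorem 1(3) gives $V\le\max\{v^*,R_k\}$, which is the required upper bound.

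For the lower bound, if $R_k(y)>v^*$, then $V(y)>v^*$. Otherwise, a certain audit with consumption $c^*$ is feasible in (1), so $\psi(V(y))\le k$.

**Step 2.** *Types below $\bar x-\varepsilon$ have slack constraints.*

Let $\tilde R=\max\{R_{m_k},\ \inf V-k\}$. This function is continuous, lies between $R_{m_k}$ and $V$, and converges uniformly to $v^*$. By Lemma 2(3), the contract at $y$ lies in $T_w(y,\tilde R)$ outside a null set $N_k$. From now on, let $y\le\bar x-\varepsilon$ and $y\notin N_k$. All limits are uniform in such $y$.

Since $z\le\varphi(V)$ at every type, all payments in $m_k$ exceed a constant $s_0$ for small $k$. By compactness, there is $\theta<1$, independent of $y$, such that $u(y-s)\le\theta\,u(\bar x-s)$ for all $s\ge s_0$. Thus $R_{m_k}(y)\le\theta V(\bar x)$. By Step 1, $V(y)>\tilde R(y)$ for small $k$. Lemma 3 then gives $z\le c=c^*$, and so
$$L=k-q\,(k-D(z)).$$

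**Step 3.** *The two limits.*

Let $Q(s)>0$ be the largest $q$ with $(s,q)\in K(\tilde R)$. The contract $(y-c^*,Q(y-c^*),c^*)$ is feasible and has deadweight cost below $k$. Hence $q>0$ and $D(z)<k$, which gives $z\to c^*$. Since $V(y)>\tilde R(y)$, optimality also gives $q=Q(t)$.

For $s$ near $t$ and small $k$, we have
$$Q(s)=\min_{x\in X,\,x>s}\frac{\tilde R(x)}{u(x-s)}<1.$$
As $k\to0$ and $s-t\to0$, every minimizer $x_s$ converges to $\bar x$, because $\tilde R\to v^*$ uniformly. Therefore $q\to v^*/u(c^*+\bar x-y)$, which is the first limit.

Next, $Q$ is continuous near $t$, and $t$ is a local maximizer of $\log Q(s)+\log(k-D(y-s))$. Let $h=u'/u$. By the definition of $x_s$ and the mean value theorem,
$$\log Q(s)-\log Q(t)\ge\log u(x_s-t)-\log u(x_s-s)=(s-t)\,[h(c^*+\bar x-y)+o(1)].$$
Letting $s$ approach $t$ from each side gives
$$\frac{wu'(z)-1}{k-D(z)}=h(c^*+\bar x-y)+o(1).$$
By convexity, $D(z)\le(c^*-z)(wu'(z)-1)$, which is $o(k)$. The second limit follows.

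**Step 4.** *The reversal.*

The function $h$ is positive, continuous and strictly decreasing. So, uniformly over $y+\varepsilon\le y'\le\bar x-\varepsilon$, the second limit is larger at $y'$ than at $y$ by a positive margin. For small $k$, it follows that $z(y')<z(y)<c^*$. By Theorem 1, $q(y')\ge q(y)>0$. Expected consumption equals $c^*-q(c^*-z)$, and expected utility equals $v^*-q(v^*-u(z))$. Both are strictly lower at $y'$. ∎
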